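\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\bf On the rate of approximation of a convex body by its dual $L_p$-centroid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the volume of the dual $L_p$-centroid bodies of an arbitrary convex body $K\subset\R^n$ converges. If $K$ has volume $1$ and centroid $0$, then for all $p\ge2$
$$\frac pn\log\frac{|Z_p^\circ(K)|}{|K^\circ|}=n\log p-H_K(1/p)+O(n\log n),$$
where $H_K(t)$ is the least entropy of a polytope between $(1-t)K$ and $K$. We describe all rates that occur. We also compute the second order term at the two extreme rates, those of polytopes and of smooth bodies, with no assumption on the boundary.
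\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $\mathcal K_n$ be the class of convex bodies in $\R^n$ with volume $1$ and centroid at the origin. For $K\in\mathcal K_n$ and $p\ge1$ define $Z_p(K)$ by
$$h_{Z_p(K)}(y)=\Big(2\int_K\ip xy_+^p\,dx\Big)^{1/p}.$$
For symmetric $K$ this is the $L_p$-centroid body of Lutwak and Zhang \cite{LZ}. In general it is the one-sided version from \cite{Lud,HS}. Like the floating bodies, the bodies $Z_p(K)$ converge to $K$. For floating bodies the rate of convergence of the volume is given by the affine surface area, whatever the regularity of $K$ \cite{SW}. For centroid bodies, Paouris and Werner studied
$$\Delta_K(p)=\frac p{\log p}\Big(\frac{|Z_p^\circ(K)|}{|K^\circ|}-1\Big)$$
for two classes of symmetric bodies. If $K$ is $C^2_+$, then $\Delta_K(p)\to n(n+1)/2$, and the next term is expressed by a relative entropy of cone measures \cite{PW1}. If $K$ is a polytope, then $\Delta_K(p)\to n^2$ \cite{PW2}. For other symmetric bodies, \cite[Proposition 2.2]{PW2} gives the asymptotic bounds $n$ and $n^2$. We know of no further results on this question.

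Here we treat all convex bodies. It is convenient to use
$$R_K(p)=\frac pn\log\frac{|Z_p^\circ(K)|}{|K^\circ|}.$$
We will see that $R_K(p)=O(\log p)$, so that
\begin{equation}\label{DR}
\Delta_K(p)\log p=nR_K(p)+O(p^{-1}\log^2p).
\end{equation}
If $v$ is a vertex of a polytope $P$, let $N_v$ be its normal cone and put $a_v=|N_v\cap K^\circ|/|K^\circ|$. Thus $a_v$ is the probability that a random functional from $K^\circ$ attains its maximum over $P$ at $v$. For $0<t\le1/2$ define
$$H_K(t)=\inf\Big\{\sum_va_v\log\frac1{a_v}:\ P\text{ a polytope},\ (1-t)K\subseteq P\subseteq K\Big\}.$$

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that for all $n\ge2$, $K\in\mathcal K_n$ and $p\ge2$,
$$\big|R_K(p)-n\log p+H_K(1/p)\big|\le Cn\log n.$$
\end{theorem}

The order $n\log n$ is attained by the cube. If $K$ is a polytope with $N$ vertices, then $0\le H_K\le\log N$. Hence the main theorem of \cite{PW2} holds with an error that depends only on $n$ and $N$. More generally, $\Delta_K(p)\to n^2$ if and only if $H_K(t)=o(\log\frac1t)$ as $t\to0$.

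The next theorem lists all possible rates. Let $\mathcal G_n$ be the set of functions $G:[0,\infty)\to\R$ whose difference quotients all lie in $[\frac{n+1}2,n]$.

\begin{theorem}\label{T2}
{\rm(i)} For every $K\in\mathcal K_n$ there is $G\in\mathcal G_n$ such that $|R_K(p)-G(\log p)|\le Cn\log n$ for all $p\ge2$.

{\rm(ii)} For every $G\in\mathcal G_n$ there is a symmetric $K\in\mathcal K_n$ such that $R_K(p)-G(\log p)$ is bounded on $[2,\infty)$.

{\rm(iii)} The limit points of $\Delta_K(p)$ as $p\to\infty$ form a closed subinterval of $[\frac{n(n+1)}2,n^2]$. Every nonempty closed subinterval occurs for some symmetric $K$.
\end{theorem}

In particular, the limit that appears in \cite[Proposition 2.2]{PW2} need not exist, and the sharp lower bound there is $n(n+1)/2$.

At the two extreme rates we identify the constant term. Let $\mu$ be the cone measure of $K^\circ$, normalized to be a probability measure on $\partial K^\circ$. A facet of $K^\circ$ is a face $F$ of dimension $n-1$. It lies in a hyperplane $\{\ip{v_F}\cdot=1\}$, and $(F-y)^\circ$ denotes the polar of $F-y$ in $v_F^\perp$. By Alexandrov's theorem, $h_K$ has a second order Taylor expansion at almost every $\theta\in S^{n-1}$. Let $f_K(\theta)$ and $r_K(\theta)$ be the determinant and the rank of its Hessian on $\theta^\perp$.

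\begin{theorem}\label{T3}
Let $K\in\mathcal K_n$. Both limits below exist in $(-\infty,+\infty]$.

{\rm(i)} The limit of $n\log p-R_K(p)$ is finite if and only if the facets of $K^\circ$ satisfy $\sum_F\mu(F)=1$ and $\sum_F\mu(F)\log\frac1{\mu(F)}<\infty$. In this case, and in particular for every polytope,
$$\lim_{p\to\infty}\big(n\log p-R_K(p)\big)=\sum_F\int_F\log\Big(2(n-1)!\,\|v_F\|_2\,|(F-y)^\circ|\Big)\,d\mu(y).$$

{\rm(ii)} We have
$$\lim_{p\to\infty}\Big(R_K(p)-\frac{n+1}2\log p\Big)=-\frac1{2n|K^\circ|}\int_{S^{n-1}}\frac{\log\big(2^{n+1}\pi^{n-1}h_K^{n+1}f_K\big)}{h_K^n}\,d\sigma.$$
This is finite if and only if $\log f_K$ is integrable.
\end{theorem}

By (\ref{DR}), part (i) supplies the second term in the theorem of \cite{PW2}. Part (ii) is the formula of \cite{PW1} without the hypotheses of smoothness and symmetry. For piecewise smooth bodies the first order limit exists and is explicit.

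\begin{theorem}\label{T4}
For every $K\in\mathcal K_n$,
$$\limsup_{p\to\infty}\Delta_K(p)\le n^2-\frac1{2|K^\circ|}\int_{S^{n-1}}\frac{r_K}{h_K^n}\,d\sigma.$$
If $h_K$ is $C^\infty$ on an open set of full measure, for instance if $K$ is semialgebraic, then $\Delta_K(p)$ converges to the right-hand side.
\end{theorem}

Several of our tools come from earlier work. Coverings by Macbeath regions go back to the cap covering theorem, see \cite{BL}, and their relation to Hilbert's metric is explained in \cite{AM}. Reciprocity between volumes of caps of $K$ and of regions in $K^\circ$ is used in \cite{NNR,AAFM}. The change of variables by the gradient of the logarithmic Laplace transform is borrowed from Klartag \cite{Kl}. Theorems \ref{T1} and \ref{T2} have analogues in Hilbert geometry. There the volume growth is governed by the number of vertices or flags of approximating polytopes \cite{Ver,VW}, and the growth exponent can take intermediate values or fail to exist \cite{CV,Ver}.

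Section 2 contains the estimates on caps that are used throughout. Theorems \ref{T1} and \ref{T3}(i) are proved in Section 3, Theorem \ref{T2} in Section 4, and Theorems \ref{T3}(ii) and \ref{T4} in Section 5.

\medskip\noindent{\bf Notation.}
We write $|\cdot|$ for volume in the appropriate dimension, $\|\cdot\|_2$ for the Euclidean norm, $B_2^n$ for its unit ball, and $\sigma$ for surface measure on $S^{n-1}$. The support function and the polar of $K$ are $h_K$ and $K^\circ$. For $A\subseteq\partial K^\circ$ we have $\mu(A)=|[0,1]A|/|K^\circ|$, so $\mu$ is the image of $h_K^{-n}d\sigma/(n|K^\circ|)$ under $\theta\mapsto\theta/h_K(\theta)$. Unless stated otherwise, $c$ and $C$ are positive absolute constants. We write $a\lesssim b$ if $a\le n^{Cn}b$, and $a\simeq b$ if $a\lesssim b\lesssim a$.

We use the following classical facts about a convex body $D\subset\R^n$; see \cite{Sch} for background. If $0$ is interior to $D$, then $|D||D^\circ|\ge(c/n)^n$ \cite{BM}. If $0$ is the centroid, then $|D||D^\circ|\le|B_2^n|^2$ (Blaschke--Santal\'o). In particular $|K^\circ|\simeq1$ for $K\in\mathcal K_n$. Further, $|D-D|\le4^n|D|$ (Rogers--Shephard), and a closed halfspace containing the centroid of $D$ contains at least $1/e$ of its volume \cite{Gr}.

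\section{General bounds}

Fix $K\in\mathcal K_n$. For $x\in K$, $y\in\partial K^\circ$ and $t>0$ put
$$s(x,y)=1-\ip xy\ge0,\qquad K(y,t)=\{x\in K:s(x,y)\le t\},\qquad V_y(t)=|K(y,t)|.$$
Choose $x_y\in K$ with $s(x_y,y)=0$. Then
\begin{equation}\label{mono}
t^{-n}V_y(t)=\big|\{w\in t^{-1}(K-x_y):\ip wy\ge-1\}\big|\quad\text{is nonincreasing in }t.
\end{equation}
Since $V_y(1)\ge1/e$, we get $t^n/e\le V_y(t)\le1$ for $t\le1$. Define
$$I_p(y)=h_{Z_p(K)}(y)^p=2p\int_0^1(1-t)^{p-1}V_y(t)\,dt,\qquad E(t)=-\int\log V_y(t)\,d\mu(y).$$
We will use the Beta integral
\begin{equation}\label{beta}
p\int_0^1(1-t)^{p-1}t^n\,dt=\frac{n!}{(p+1)\cdots(p+n)}.
\end{equation}

\begin{lemma}\label{L1}
For $p\ge2$ we have $I_p(y)\simeq V_y(1/p)$ and $|R_K(p)-E(1/p)|\le Cn\log n$. Moreover, $R_K(p)+\int\log I_p\,d\mu\to0$ as $p\to\infty$.
\end{lemma}

\noindent{\bf Proof.}
Integrating over $t\ge1/p$ only gives $I_p\ge2(1-1/p)^pV_y(1/p)\ge V_y(1/p)/2$. By (\ref{mono}), $V_y(t)\le(1+(pt)^n)V_y(1/p)$, so (\ref{beta}) gives $I_p\le2(1+n!)V_y(1/p)$.

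As $p^{-n}/(2e)\le I_p\le2$, the function $X=-\log I_p$ takes values in an interval of length $\ell\le3n\log p$. In polar coordinates, $R_K(p)=\frac pn\log\int e^{nX/p}d\mu$. Hoeffding's lemma \cite{Ho} states that $\log\int e^{\lambda X}d\mu\le\lambda\int X\,d\mu+\lambda^2\ell^2/8$. Together with Jensen's inequality it yields
$$0\le R_K(p)-\int X\,d\mu\le\min\Big(\ell,\frac{n\ell^2}{8p}\Big).$$
The second bound tends to $0$. The minimum is at most $Cn\log n$: use the first bound for $p\le n^3$ and the second for $p\ge n^3$.\hfill$\Box$

\medskip
For $0<t\le1$ we define a continuous metric on $\partial K^\circ$ by
$$d_t(y,z)=\max_{x\in K}\Big|\log\frac{t+s(x,y)}{t+s(x,z)}\Big|,$$
and denote its open balls by $B_t(y,r)$. Since $2e-1<5$, (\ref{mono}) shows that
\begin{equation}\label{near}
d_t(y,z)\le1\quad\Longrightarrow\quad K(y,t)\subseteq K(z,5t)\ \text{ and }\ V_y(t)\simeq V_z(t).
\end{equation}

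\begin{lemma}\label{L2}
For $0<t\le1$ and $y\in\partial K^\circ$ we have $\mu(B_t(y,\frac12))\simeq\mu(B_t(y,1))\simeq t^n/V_y(t)$.
\end{lemma}

\noindent{\bf Proof.}
Write $s=s(x,y)$ and consider
$$M=\{w:|\ip xw|\le t+s\text{ for all }x\in K\},\qquad D=\{x/(t+s):x\in K\}.$$
Then $y+M$ is the Macbeath region of $(1+t)K^\circ$ at $y$. The set $D$ is a projective image of $K$, hence a convex body, and $0\in D$. As $M^\circ=\conv(D\cup-D)$ lies between $D$ and $D-D$, we have $|M||D|\simeq1$. Computing the Jacobian,
$$|D|=(1+t)\int_K\frac{dx}{(t+s)^{n+1}}=(1+t)(n+1)\int_0^\infty\frac{V_y(u)\,du}{(t+u)^{n+2}}.$$
The first expression is at least $(2t)^{-n-1}V_y(t)$. The second is at most $2(n+1)t^{-n-1}V_y(t)$, because $V_y(u)\le(1+u/t)^nV_y(t)$. Hence $|M|\simeq t^{n+1}/V_y(t)$. Note also that $ty\in M$, since $t|\ip xy|\le t(1+s)\le t+s$.

If $z\in B_t(y,1)$, then $z-y\in(e-1)M$. So for $1-t\le\rho\le1$ we have $\rho z-y=\rho(z-y)-(1-\rho)y\in3M$. The points $\rho z$ fill a set of volume at least $t|K^\circ|\mu(B_t(y,1))$. Thus $\mu(B_t(y,1))\lesssim|M|/t$.

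Conversely, let $w\in M/10$ and write $y+w=\rho z$ with $\rho=h_K(y+w)$ and $z\in\partial K^\circ$. For all $x\in K$ we have $\ip x{y+w}\le1+t/10$, while $\ip{x_y}{y+w}\ge1-t/10$. Therefore $|\rho-1|\le t/10$ and
$$z-y=\rho^{-1}\big(w+(1-\rho)y\big)\in\tfrac29M,$$
so that $d_t(y,z)\le\log\frac97<\frac12$. It follows that
$$|M/10|\le\big((1+t/10)^n-(1-t/10)^n\big)|K^\circ|\,\mu(B_t(y,\tfrac12))\lesssim t\,\mu(B_t(y,\tfrac12)).\eqno\Box$$

\medskip
Take a maximal set of points $y_i\in\partial K^\circ$ at mutual $d_t$-distance at least $1$. It is finite by compactness. Assigning each point to a nearest $y_i$ gives a Borel partition $\mathcal A_t=\{A_i\}$ with $B_t(y_i,\frac12)\subseteq A_i\subseteq B_t(y_i,1)$. By Lemma \ref{L2} and (\ref{near}),
\begin{equation}\label{cell}
\mu(A_i)\simeq t^n/V_y(t)\qquad\text{for all }y\in A_i.
\end{equation}
The following proposition compares different scales. Put $g_t(y)=V_y(t)^2/t^{n+1}$.

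\begin{proposition}\label{P}
Let $0<\delta\le t\le1$, $A_i\in\mathcal A_t$ and $y\in A_i$. Then
$$\frac1{\mu(A_i)}\int_{A_i}g_\delta\,d\mu\lesssim g_t(y).$$
\end{proposition}

\noindent{\bf Proof.}
Let $\Lambda(\xi)=\log\int_Ke^{\ip x\xi}dx$. Then $\nabla\Lambda(\xi)$ and $\nabla^2\Lambda(\xi)$ are the mean and the covariance matrix of the density $\varphi_\xi=e^{\ip\cdot\xi-\Lambda(\xi)}\mathbf 1_K$. In particular $\nabla\Lambda$ is injective and takes values in $K$. By Markov's inequality, half of the mass of $\varphi_\xi$ lies in an ellipsoid of volume $|B_2^n|(2n)^{n/2}(\det\nabla^2\Lambda(\xi))^{1/2}$. Hence $\det\nabla^2\Lambda(\xi)\gtrsim\|\varphi_\xi\|_\infty^{-2}$.

Let $U=\{\rho z:z\in A_i,\ 1/\delta\le\rho\le2/\delta\}$. For $\rho z\in U$,
$$\|\varphi_{\rho z}\|_\infty^{-1}=\int_Ke^{-\rho s(x,z)}dx\ge e^{-2}V_z(\delta).$$
Consequently
\begin{equation}\label{transport}
\delta^{-n}\int_{A_i}V_z(\delta)^2d\mu(z)\lesssim\int_U\det\nabla^2\Lambda=|\nabla\Lambda(U)|.
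\end{equation}

We now locate $\nabla\Lambda(U)$. The function
$$\rho\mapsto\rho^n\int_Ke^{-\rho s(x,z)}dx=\int_{\rho(K-x_z)}e^{\ip wz}dw$$
is nondecreasing. Its logarithmic derivative is $n/\rho-s(\nabla\Lambda(\rho z),z)$. So for $\rho z\in U$ the point $x=\nabla\Lambda(\rho z)$ satisfies $s(x,z)\le n\delta$. Since $d_t(z,y_i)<1$, it lies in the cap $D=K(y_i,5nt)$.

Put $\lambda=n\delta/t$. If $\lambda<1$, then $D'=(1-\lambda)D+\lambda(1-t)x_{y_i}$ is contained in $D\cap(1-n\delta)K$. As $\ip xz\ge1-n\delta$, the point $x$ is not interior to $D'$. Thus $|\nabla\Lambda(U)|\le|D|-|D'|\le n\lambda|D|$, and this bound is trivial if $\lambda\ge1$. By (\ref{mono}) and (\ref{near}), $|D|\lesssim V_y(t)$. Now (\ref{transport}) gives $\int_{A_i}g_\delta\,d\mu\lesssim V_y(t)/t$, and we divide by (\ref{cell}).\hfill$\Box$

\medskip
Summing over the cells gives $\int(g_\delta/g_t)\,d\mu\lesssim1$. Jensen's inequality then yields the left inequality below, and (\ref{mono}) yields the right one:
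\begin{equation}\label{slopes}
\frac{n+1}2\log\frac t\delta-Cn\log n\le E(\delta)-E(t)\le n\log\frac t\delta,\qquad0<\delta\le t\le1.
\end{equation}

\section{Polytopes}

Let $F$ be an $(n-1)$-dimensional compact convex subset of a hyperplane $\{\ip v\cdot=1\}$, and let $\hat F=\conv(\{0\}\cup F)$. For $y$ in the relative interior of $F$ put
$$W_F(y)=\big|\{w:\ip wy\ge-1\text{ and }\ip wz\le0\text{ for all }z\in F\}\big|.$$

\begin{lemma}\label{L3}
We have $W_F(y)=\frac1n\|v\|_2\,|(F-y)^\circ|$ and
$$\frac1{|F|}\int_F\Big|\log\big(|\hat F|\,W_F(y)\big)\Big|\,dy\le Cn\log n.$$
\end{lemma}

\noindent{\bf Proof.}
Substitute $w=\xi-(\tau+\ip\xi y)v$ with $\xi\in v^\perp$ and $\tau\in\R$. The Jacobian is $\|v\|_2$, and the conditions on $w$ become $0\le\tau\le1$ and $\xi\in\tau(F-y)^\circ$. This proves the formula and shows that $|\hat F|W_F(y)=n^{-2}|F||(F-y)^\circ|\gtrsim1$.

Let $b$ be the centroid of $F$, and let $\rho(y)$ be the gauge of $F-b$ at $y-b$. Then $F-y\supseteq(1-\rho(y))(F-b)$, so $|F||(F-y)^\circ|\lesssim(1-\rho(y))^{-(n-1)}$. The mean of $-\log(1-\rho)$ over $F$ is $\sum_{k=1}^{n-1}1/k\le1+\log n$.\hfill$\Box$

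\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
Let $t=1/p$ and
$$S=n\log\frac1t-E(t)=\int\log\frac{V_y(t)}{t^n}\,d\mu(y).$$
By Lemma \ref{L1} it suffices to show that $|S-H_K(t)|\le Cn\log n$.

\smallskip
We first bound $S$ from above. If $t\ge1/n$, then $S\le n\log n$. So let $t<1/n$, let $(1-t)K\subseteq P\subseteq K$, and fix a vertex $v$ of $P$. Let $F=\{y\in N_v:\ip vy=1\}$ be the corresponding facet of $P^\circ$. For $y\in\partial K^\circ$ interior to $N_v$ we have $1-t\le\ip vy\le1$, and we put $y^*=y/\ip vy\in F$.

If $x\in K(y,t)$, then $w=(1-t)x-v$ lies in $P-v$. Hence $\ip wz\le0$ for all $z\in F$, and $\ip w{y^*}\ge(1-t)^2-1\ge-2t$. Therefore
$$V_y(t)\le\Big(\frac{2t}{1-t}\Big)^nW_F(y^*)\le(4t)^nW_F(y^*).$$
Since $(1-t)P^\circ\subseteq K^\circ\subseteq P^\circ$, we have $a_v|K^\circ|\le|\hat F|$. For the same reason, the image of $a_v^{-1}\mu|_{N_v}$ under $y\mapsto y^*$ has density at most $(1-t)^{-n}\le4$ with respect to the uniform probability measure on $F$. Lemma \ref{L3} now gives
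$$\frac1{a_v}\int_{N_v}\log\frac{V_y(t)}{t^n}\,d\mu(y)\le\log\frac1{|\hat F|}+Cn\log n\le\log\frac1{a_v}+C'n\log n.$$
Multiply by $a_v$, sum over $v$ and take the infimum over $P$. This gives $S\le H_K(t)+C'n\log n$.

\smallskip
For the converse we use the partition $\mathcal A_{t/5}=\{A_i\}$ with its centers $y_i$. Let $x_i$ be the centroid of $K(y_i,t/5)$ and let $P=\conv\{x_i\}\subseteq K$. If $y\in A_i$, then $x_i\in K(y,t)$ by (\ref{near}). Hence $h_P\ge1-t$ on $\partial K^\circ$, that is, $(1-t)K\subseteq P$.

For each vertex $v$ choose an index $i=i(v)$ with $v=x_i$. If $y\in N_v\cap\partial K^\circ$, then $\ip{x_i}y=h_P(y)\ge1-t$. So the halfspace that defines $K(y,t)$ contains the centroid of $K(y_i,t/5)$. By Gr\"unbaum's inequality and (\ref{cell}),
$$V_y(t)\ge V_{y_i}(t/5)/e\gtrsim t^n/\mu(A_i).$$
As $\sum_v\mu(A_{i(v)})\le1$, concavity of the logarithm gives
$$H_K(t)\le\sum_va_v\log\frac1{a_v}\le\sum_va_v\log\frac1{\mu(A_{i(v)})}\le S+Cn\log n.\eqno\Box$$

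\medskip\noindent{\bf Proof of Theorem \ref{T3}(i).}
By (\ref{mono}), as $t$ decreases to $0$ the quotient $V_y(t)/t^n$ increases to the volume $W(y)$ of $\{w\in T:\ip wy\ge-1\}$, where $T=\bigcup_{\rho>0}\rho(K-x_y)$. This convex set has interior points, so its volume is finite exactly when it is bounded. The polar cone of $T$ is generated by the face $\{z\in K^\circ:\ip{x_y}z=1\}$, and the set is bounded exactly when $y$ is interior to that cone. Thus $W(y)=W_F(y)$ if $y$ is in the relative interior of a facet $F$ of $K^\circ$, and $W(y)=\infty$ otherwise.

By (\ref{beta}), the function
$$W_p(y)=\frac{(p+1)\cdots(p+n)}{2\,n!}\,I_p(y)$$
is the average of $V_y(t)/t^n$ with respect to a probability measure on $(0,1)$ that concentrates at $0$ as $p\to\infty$. Hence $1/e\le W_p\le W$ and $W_p\to W$ pointwise. By Fatou's lemma, $\int\log W_p\,d\mu\to\int\log W\,d\mu$. With Lemma \ref{L1} we obtain
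$$n\log p-R_K(p)\to\int\log(2\,n!\,W)\,d\mu\in(-\infty,+\infty].$$
There are at most countably many facets, and the integral is infinite unless they carry $\mu$. On a facet $F$, the measure $\mu$ is uniform with total mass $|\hat F|/|K^\circ|$. So Lemma \ref{L3} gives the stated formula, as well as
$$\Big|\int_F\log W\,d\mu-\mu(F)\log\frac1{\mu(F)}\Big|\le Cn\log n\cdot\mu(F).$$
Summing over $F$ proves the criterion for finiteness.\hfill$\Box$

\begin{remark}
For $K=[-\frac12,\frac12]^n$ we have $W(y)=(n!\prod_i|y_i|)^{-1}$, and $(|y_i|/2)_i$ is uniformly distributed on the standard simplex. Hence
$$\lim_{p\to\infty}\big(n\log p-R_K(p)\big)=n\sum_{k=1}^{n-1}\frac1k-(n-1)\log2=n\log n+O(n).$$
Since $0\le H_K\le n\log2$, the error term in Theorem \ref{T1} has the optimal order.
\end{remark}

\section{The possible rates}

\noindent{\bf Proof of Theorem \ref{T2}.}
(i) Let $\psi(u)=nu-E(e^{-u})$ for $u\ge0$. By (\ref{slopes}), $\psi$ is nondecreasing and $\psi(u)-\psi(u')\le\frac{n-1}2(u-u')+Cn\log n$ for $u\ge u'$. The function
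$$\tilde\psi(u)=\inf_{u'\ge0}\Big(\psi(u')+\frac{n-1}2(u-u')_+\Big)$$
is therefore nondecreasing and $\frac{n-1}2$-Lipschitz, and $\psi-Cn\log n\le\tilde\psi\le\psi$. Take $G(u)=nu-\tilde\psi(u)$ and apply Lemma \ref{L1}.

\smallskip
(ii) In this part all constants may depend on $n$. The function
$$\phi(u)=\frac{nu-G(u)+G(0)}{n-1}$$
is nondecreasing and $\frac12$-Lipschitz, with $\phi(0)=0$. By Theorem \ref{T1} it suffices to find a symmetric body $K$ with
\begin{equation}\label{goal}
H_K(t)=(n-1)\,\phi\big(\log\tfrac1t\big)+O(1).
\end{equation}
The definition of $H_K$ is invariant under dilations, so we need not normalize the volume.

For $k\ge0$ let $u_k$ be the first point at which $\phi=k\log2$, with $u_k=\infty$ if there is none. Put $\beta_k=e^{-u_k}$ and $b_k=4^k\beta_k$. Then $b_0=1$, and $b_k$ is nonincreasing, with limit $b_\infty\ge0$. Moreover,
\begin{equation}\label{level}
\beta_{k+1}<\tau\le\beta_k\quad\Longrightarrow\quad k\log2\le\phi\big(\log\tfrac1\tau\big)<(k+1)\log2.
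\end{equation}
Let $\nu_k$ give mass $2^{-k}$ to each point of $2^{-k}\mathbb Z\cap[-1,1]$, let $\nu_\infty$ be Lebesgue measure on $[-1,1]$, and set
$$\nu=b_\infty\nu_\infty+\sum_{k\ge0}(b_k-b_{k+1})\nu_k.$$
This is an even measure of total mass between $2$ and $3$, with two properties:
\begin{enumerate}
\item[(a)] each closed interval of length $2^{-k}$ in $[-1,1]$ has measure at least $b_k2^{-k}$;
\item[(b)] each open interval between consecutive points of $2^{-k}\mathbb Z$ has measure at most $b_{k+1}2^{-k}$.
\end{enumerate}
Define the zonoid $K$ by
$$h_K(y)=\sum_{i\ne j}\int|y_i-ay_j|\,d\nu(a).$$
We have $2\|y\|_\infty\le h_K(y)\le6n^2\|y\|_\infty$.

To bound $H_K$ from above, fix $k$ and move the mass of each interval in (b) to its barycenter. The new measure has at most $2^{k+2}+1$ atoms, and the same formula defines a zonotope $P$. By Jensen's inequality $h_P\le h_K$. The function $a\mapsto|y_i-ay_j|$ is $|y_j|$-Lipschitz and is affine on all but at most one of these intervals. So (b) gives $h_K-h_P\le C_1\beta_{k+1}h_K$, where we may take $C_1\ge1$. The normal cones at the vertices of $P$ are the chambers of a central arrangement of $O(2^k)$ hyperplanes, so $P$ has $O(2^{k(n-1)})$ vertices. Hence
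\begin{equation}\label{up}
H_K(t)\le(n-1)k\log2+O(1)\qquad\text{if }t/C_1>\beta_{k+1}.
\end{equation}

To bound $H_K$ from below, let $(1-t)K\subseteq P\subseteq K$. Suppose that $y,y'\in N_v$ lie in the same facet $\{y_j=\pm1\}$ of $[-1,1]^n$. Since $h_P$ is linear on $N_v$,
$$h_K(y)+h_K(y')-2h_K\Big(\frac{y+y'}2\Big)\le t\big(h_K(y)+h_K(y')\big)\le C_2t.$$
Every summand of $h_K$ makes a nonnegative contribution to the left side. The summand $(i,j)$ contributes
$$2\int_J\operatorname{dist}\big(a,\{y_i,y_i'\}\big)\,d\nu(a),$$
where $J$ is the interval with endpoints $y_i$ and $y_i'$. If $|y_i-y_i'|\ge3\cdot2^{-k}$, this is at least $2\beta_k$ by (a). So if $C_2t\le\beta_k$, each $N_v$ meets each facet of the cube in a set of diameter $O(2^{-k})$. Then $a_v=O(2^{-k(n-1)})$ for every $v$, and
\begin{equation}\label{low}
H_K(t)\ge(n-1)k\log2-O(1)\qquad\text{if }C_2t\le\beta_k.
\end{equation}
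Choose $k$ in (\ref{up}) and (\ref{low}) according to (\ref{level}), with $\tau=t/C_1$ and $\tau=C_2t$ respectively. As $\phi$ is Lipschitz, (\ref{goal}) follows for $t\le1/C_2$. For larger $t$ both sides of (\ref{goal}) are bounded.

\smallskip
(iii) By (i) and (\ref{DR}), $\Delta_K(p)=nG(\log p)/\log p+o(1)$. Since $G$ is continuous and belongs to $\mathcal G_n$, the limit points form a closed subinterval of $[\frac{n(n+1)}2,n^2]$. To obtain a given subinterval $[\alpha,\beta]$, apply (ii) to a function $G$ whose slope is alternately $\alpha/n$ and $\beta/n$ on the intervals $[j!,(j+1)!]$.\hfill$\Box$

\section{Curvature}

Let $h_K$ have a second order expansion at $\theta\in S^{n-1}$. Let $Q$ be its Hessian on $\theta^\perp$, let $r=r_K(\theta)$, and put $y=\theta/h_K(\theta)$. Then $x_y=\nabla h_K(\theta)$. With $K'=K-x_y$ we have, for $w\in\theta^\perp$,
$$u(w):=h_{K'}(\theta+w)=\tfrac12\ip{Qw}w+o(\|w\|_2^2),\qquad u\ge0.$$
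Let $K_\tau=\{\xi\in\theta^\perp:\xi-\tau\theta\in K'\}$, so that $V_y(t)=\int_0^{th_K(\theta)}|K_\tau|\,d\tau$. For $0<\tau<h_K(\theta)$ and $\eta\in\theta^\perp$, Lagrange duality gives
\begin{equation}\label{section}
h_{K_\tau}(\eta)=\inf_{a\in\R}\big(h_{K'}(\eta+a\theta)+a\tau\big).
\end{equation}
For $a>0$ the expression in parentheses equals $a\,u(\eta/a)+a\tau$.

Limits like the one in the next lemma are classical in the theory of affine surface area \cite{Lei,SW}. We include a proof that covers degenerate Hessians.

\begin{lemma}\label{L4}
As $t\to0$,
$$\frac{V_y(t)}{t^{(n+1)/2}}\to\frac{2^{(n+1)/2}|B_2^{n-1}|}{n+1}\sqrt{h_K(\theta)^{n+1}f_K(\theta)}.$$
Moreover, $\liminf_{t\to0}V_y(t)/t^{n-r/2}>0$.
\end{lemma}

\noindent{\bf Proof.}
Put $a=b/\sqrt\tau$ in (\ref{section}). This expresses $h_{K_\tau}(\eta)/\sqrt\tau$ as the infimum of a convex function of $b\in\R$. For each $b>0$ that function tends to $b+\ip{Q\eta}\eta/(2b)$ as $\tau\to0$. If $\ip{Q\eta}\eta>0$, the limit has a strict minimum in $(0,\infty)$, and by convexity the infima tend to its value $\sqrt{2\ip{Q\eta}\eta}$. If $\ip{Q\eta}\eta=0$, the upper limits for $\eta$ and $-\eta$ are at most $0$. Since $h_{K_\tau}(\eta)+h_{K_\tau}(-\eta)\ge0$, both limits are $0$.

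Thus $K_\tau/\sqrt\tau$ converges in the Hausdorff metric to the $r$-dimensional ellipsoid $(2Q)^{1/2}B_2^{n-1}$. Taking volumes and integrating in $\tau$ proves the first claim.

For small $\tau$, and with $c>0$ depending on $K$ and $\theta$, it also follows that $K_\tau$ contains an $r$-simplex of volume at least $c\tau^{r/2}$. It contains an $(n-1)$-ball of radius $c\tau$ as well, because $K$ contains the convex hull of $x_y$ and a ball around $0$. Hence it contains the Minkowski average of these two sets, whose volume is at least a constant times $\tau^{r/2}\tau^{n-1-r}$. Integration gives the second claim.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T3}(ii).}
By Lemma \ref{L4}, $g_t$ converges $\mu$-almost everywhere to a finite function $g$. For $p\ge2$ we have $(1-\tau/p)^{p-1}\le e^{-\tau/2}$ on $[0,p]$. So dominated convergence in
$$p^{(n+1)/2}I_p(y)=2\int_0^p(1-\tau/p)^{p-1}\,\tau^{(n+1)/2}\sqrt{g_{\tau/p}(y)}\,d\tau$$
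shows that, almost everywhere,
$$J_p:=p^{n+1}I_p^2\ \longrightarrow\ J:=4\,\Gamma\big(\tfrac{n+3}2\big)^2g=2^{n+1}\pi^{n-1}h_K^{n+1}f_K,$$
where $h_K$ and $f_K$ are evaluated at $\theta$. By Lemma \ref{L1}, $J_p\simeq g_{1/p}$ and
$$R_K(p)-\frac{n+1}2\log p=-\frac12\int\log J_p\,d\mu+o(1).$$
It remains to pass to the limit in this integral. Write $\log=\log_+-\log_-$.

Proposition \ref{P} with $t=1$ gives $\int g_\delta\,d\mu\lesssim1$ for all $\delta\le1$. Hence the functions $\log_+J_p$ are uniformly integrable, and $\int\log_+J_p\,d\mu\to\int\log_+J\,d\mu<\infty$. If $\int\log_-J\,d\mu=\infty$, Fatou's lemma finishes the proof.

Suppose then that $\log_-g$ is integrable. Letting $\delta\to0$ in Proposition \ref{P}, we get $\mathbb E(g\mid\mathcal A_t)\lesssim g_t$ by Fatou's lemma, where the conditional expectation refers to $\mu$. The function $\log_-$ is convex and nonincreasing, so
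$$\log_-g_t\le\mathbb E(\log_-g\mid\mathcal A_t)+Cn\log n.$$
The conditional expectations of one integrable function form a uniformly integrable family. Therefore the functions $\log_-J_p$ are uniformly integrable too, and their integrals converge to $\int\log_-J\,d\mu$.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T4}.}
By (\ref{DR}) and Lemma \ref{L1}, with $t=1/p$,
$$\Delta_K(p)=n\int\frac{\log V_y(t)}{\log t}\,d\mu(y)+o(1).$$
The integrand lies in $[0,n+2]$, and by Lemma \ref{L4} its upper limit is at most $n-r/2$. Fatou's lemma gives the inequality. For the second assertion it suffices to show that, for almost every $\theta$ and every $k\ge2$,
\begin{equation}\label{flat}
V_y(t)=O\big(t^{\,n-r/2-(n-1-r)/k}\big)\qquad(t\to0).
\end{equation}
If $r=n-1$, this follows from Lemma \ref{L4}. Otherwise, by Lebesgue's density theorem, we may assume that $u$ is $C^\infty$ near $0$ and that the set $\{w:\operatorname{rank}\nabla^2u(w)=r\}$ has density $1$ at $0$. Call a smooth function \emph{flat} if its Taylor series at $0$ vanishes. We claim that the restriction of $u$ to $\ker Q$ is flat.

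Write $w=(w',w'')$ with $w''\in\ker Q$ and $w'\perp\ker Q$. Near $0$ the block $\nabla^2_{w'}u$ is positive definite. Its Schur complement $\Sigma$ in $\nabla^2u$ is smooth and vanishes on a set of density $1$ at $0$. So $\Sigma$ is flat, since otherwise its lowest nonzero Taylor term would keep it from vanishing in an open cone near $0$. If $r=0$, this proves the claim.

If $r>0$, the equation $\nabla_{w'}u(\gamma(w''),w'')=0$ defines a smooth map $\gamma$ near $0$, with $\gamma(0)=0$ and $D\gamma(0)=0$. The function $\psi(w'')=u(\gamma(w''),w'')$ has Hessian $\Sigma(\gamma(w''),w'')$ and vanishes to first order at $0$, so it is flat. Since $\psi\ge0$, near $0$ we have $u(w)\ge c\|w'-\gamma(w'')\|_2^2$ for some $c>0$. By convexity of $u$,
$$c\,\big\|\tfrac12\gamma(w'')-\gamma(\tfrac12w'')\big\|_2^2\le u\big(\tfrac12\gamma(w''),\tfrac12w''\big)\le\tfrac12\psi(w'').$$
Thus $\frac12\gamma(w'')-\gamma(\frac12w'')$ is flat. Its Taylor term of degree $j$ is $\frac12-2^{-j}$ times that of $\gamma$, so $\gamma$ is flat. Hence $u(0,w'')=\psi(w'')+O(\|\gamma(w'')\|_2)$ is flat, as claimed.

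For $\eta\in\ker Q$, take $a=\tau^{-1/k}$ in (\ref{section}). This gives $h_{K_\tau}(\eta)=O(\tau^{1-1/k})$. In every direction we have $h_{K_\tau}(\eta)=O(\sqrt\tau)$. So $K_\tau$ lies in a box of volume $O(\tau^{r/2+(n-1-r)(1-1/k)})$, and integration proves (\ref{flat}).

Finally, the support function of a semialgebraic body is semialgebraic, hence smooth outside a closed set of measure zero.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AM} A. Abdelkader and D. M. Mount, {\em Convex approximation and the Hilbert geometry}, arXiv:2607.28885.

\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount, {\em Optimal bound on the combinatorial complexity of approximating polytopes}, arXiv:1910.14459.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, {\em Convex bodies, economic cap coverings, random polytopes}, Mathematika {\bf 35} (1988), 274--291.

\bibitem{BM} J. Bourgain and V. D. Milman, {\em New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. {\bf 88} (1987), 319--340.

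\bibitem{CV} B. Colbois and P. Verovic, {\em Two properties of volume growth entropy in Hilbert geometry}, arXiv:1206.5465.

\bibitem{Gr} B. Gr\"unbaum, {\em Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. {\bf 10} (1960), 1257--1261.

\bibitem{HS} C. Haberl and F. Schuster, {\em General $L_p$ affine isoperimetric inequalities}, J. Differential Geom. {\bf 83} (2009), 1--26.

\bibitem{Ho} W. Hoeffding, {\em Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{Kl} B. Klartag, {\em On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. {\bf 16} (2006), 1274--1290.

\bibitem{Lei} K. Leichtweiss, {\em Zur Affinoberfl\"ache konvexer K\"orper}, Manuscripta Math. {\bf 56} (1986), 429--464.

\bibitem{Lud} M. Ludwig, {\em Minkowski valuations}, Trans. Amer. Math. Soc. {\bf 357} (2005), 4191--4213.

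\bibitem{LZ} E. Lutwak and G. Zhang, {\em Blaschke--Santal\'o inequalities}, J. Differential Geom. {\bf 47} (1997), 1--16.

\bibitem{NNR} M. Nasz\'odi, F. Nazarov and D. Ryabogin, {\em Fine approximation of convex bodies by polytopes}, arXiv:1705.01867.

\bibitem{PW1} G. Paouris and E. M. Werner, {\em Relative entropy of cone measures and $L_p$ centroid bodies}, Proc. London Math. Soc. {\bf 104} (2012), 253--286.

\bibitem{PW2} G. Paouris and E. M. Werner, {\em On the approximation of a polytope by its dual $L_p$-centroid bodies}, arXiv:1107.3683.

\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} C. Sch\"utt and E. Werner, {\em The convex floating body}, Math. Scand. {\bf 66} (1990), 275--290.

\bibitem{Ver} C. Vernicos, {\em Approximability of convex bodies and volume entropy in Hilbert geometry}, arXiv:1207.1342.

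\bibitem{VW} C. Vernicos and C. Walsh, {\em Flag-approximability of convex bodies and volume growth of Hilbert geometries}, arXiv:1809.09471.

\end{thebibliography}
\end{document}
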